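\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Mass}{\operatorname{Mass}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Gradient cycles in the adiabatic limit: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yang Li's compactness theorem: under a linear mass bound, special Lagrangians in semi-flat SYZ fibrations (resp.\ associatives in collapsing K3 fibrations) subconverge to weighted gradient cycles in the base. The proof uses no monotonicity formula, handles both geometries at once, and applies to cycles which are only asymptotically calibrated.
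\end{abstract}

\section{Introduction and background}

When the fibres of a fibration shrink, calibrated submanifolds are expected to concentrate along graphs in the base, whose edges are gradient flowlines labelled by homology classes of the fibre. The prototype is the degeneration of holomorphic curves to tropical curves \cite{Mikhalkin,Parker}. Donaldson and Scaduto \cite{DS} proposed such a picture for associative submanifolds, and the gluing constructions \cite{CLL,CL} produce special Lagrangians from graphs. In the opposite direction, Li \cite[Theorem 1.7]{Li} proved that a mass bound is enough to force a limit of this kind. Our aim is a simpler proof of his theorem. We begin with its two settings.

\subsection{Special Lagrangians in semi-flat fibrations}

Let $B\subset\R^n$ be a contractible open set with a Hessian metric $g$. On $X=T^n\times B$, with periodic fibre coordinates $y_a$, put
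\[
g_\epsilon=\sum g_{ab}(dx_adx_b+\epsilon^2dy_ady_b),\qquad
\Omega_\epsilon=\bigwedge_{a=1}^n(\epsilon\,dy_a-\sqrt{-1}\,dx_a).
\]
A \emph{special Lagrangian cycle} of phase $-\pi/2$ is a locally integral $n$-cycle on which $\sqrt{\det g}\,\mathrm{Re}(\sqrt{-1}\,\Omega_\epsilon)$ restricts to the $g_\epsilon$-volume form. Every term of $\mathrm{Re}(\sqrt{-1}\,\Omega_\epsilon)$ has an odd number of factors $dx_a$. The terms with one such factor add up to $\epsilon^{n-1}\hat\Omega$, where
\[
\hat\Omega=\sum_a\psi_a\wedge dx_a,\qquad
\psi_a=(-1)^{n-a}dy_1\wedge\dots\wedge\widehat{dy_a}\wedge\dots\wedge dy_n .
\]
We take $n\geq2$. For $n=1$ the cycles are sums of lines $\{y\}\times B$, and the theorem below is immediate.

\subsection{Associatives in collapsing K3 fibrations}

Here $n=3$, and $X\to B$ is a smooth K3 fibration over a contractible open set $B\subset\R^3$, as in \cite{Donaldson} and \cite[\S1.3]{Li}. A map $H:B\to H^2(K3,\R)$ pulls the intersection form back to a Riemannian metric $g$ on $B$. The fibre over $p$ has a hyperk\"ahler metric $g_{K3}$, and each unit vector $v\in T_pB$ gives a K\"ahler form $\omega_v$ for it, linear in $v$, in the class $\nabla_vH$. Write $\omega_a=\omega_{\partial/\partial x_a}$. For a suitable horizontal distribution and a suitable function $f$,
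\[
\phi_\epsilon=\epsilon^2\underline\omega-\sqrt{\det g}\,dx_1dx_2dx_3,\qquad
\underline\omega=\sum_a\omega_a\wedge dx_a+f\,dx_1dx_2dx_3,
\]
is a closed $G_2$-structure. Up to relative error $O(\epsilon^2)$, its metric $g_\epsilon$ is the orthogonal sum of $\epsilon^2g_{K3}$ on the fibres and $g$ on the horizontal distribution. An \emph{associative cycle} is a locally integral $3$-cycle calibrated by $\phi_\epsilon$.

\subsection{Main result}

We use one notation for both cases, with $\pi:X\to B$ the projection:
\[
\begin{array}{l|ccccc}
 & \text{fibre }F & \text{fibre metric }h_p & \Phi_\epsilon & w & \Psi\\ \hline
\text{special Lagrangian} & T^n & \sum g_{ab}(p)dy_ady_b & \mathrm{Re}(\sqrt{-1}\,\Omega_\epsilon) & \sqrt{\det g} & \hat\Omega\\
\text{associative} & K3 & g_{K3} & \phi_\epsilon & 1 & \underline\omega
\end{array}
\]
Let $\Lambda=H_{n-1}(F,\Z)$, a lattice in $H_{n-1}(F,\R)$. For $\delta\in\Lambda$, let $|\delta|_p$ be the least mass of an integral cycle of class $\delta$ in $(F,h_p)$.

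Call a smooth $n$-form $\alpha=\sum\alpha_a\wedge dx_a$ \emph{relatively closed} if each $\alpha_a$ is closed on every fibre. It then defines a $1$-form $[\alpha]=\sum[\alpha_a]dx_a$ on $B$ with values in $H^{n-1}(F,\R)$. The form $\Psi$ is relatively closed, and for $\delta\in H_{n-1}(F,\R)$ we define $V_p(\delta)\in T_pB$ by
\[
g(V_p(\delta),v)=w(p)\,\langle[\Psi](p),\delta\otimes v\rangle,\qquad v\in T_pB.
\]
Thus $V(\delta)$ is $w$ times the gradient of $\sum x_a\int_\delta\psi_a$ (resp.\ of $H\cdot\delta$). If $|v|=1$, the right side is the integral over $\delta$ of $w\sum v^a\psi_a$ (resp.\ $\omega_v$). This form is a calibration on $(F,h_p)$, being the contraction of a volume form with a unit vector (resp.\ a K\"ahler form). Hence
\begin{equation}\label{eq:cal}
|V_p(\delta)|\leq|\delta|_p\qquad\text{for }\delta\in\Lambda.
\end{equation}

\begin{Def}\label{def:gradient}
Consider a current
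\[
T(\beta)=\int_\Gamma\beta(\xi)\,\delta\,d\Hm^1,\qquad \beta\in\Omega^1_c(B),
\]
where $\Gamma=\spt T$ is $1$-rectifiable with unit tangent $\xi$, and $\delta:\Gamma\to\Lambda\setminus\{0\}$ is locally integrable. Lengths are taken with respect to $g$. Its \emph{density measure} is $\mu_T=|\delta(x)|_x\,\Hm^1\res\Gamma$. We call $T$ a \emph{$\Lambda$-weighted gradient cycle} if $\partial T=0$ and
\[
V_p(\delta(p))=|\delta(p)|_p\,\xi(p)\qquad\text{for $\Hm^1$-a.e. }p\in\Gamma.
\]
\end{Def}

This agrees with \cite[Definition 1.6]{Li}. The last condition says that $\xi$ points along the gradient and that equality holds in \eqref{eq:cal}. For tori the equality is automatic. For K3 surfaces it says that a mass minimizer in the class $\delta$ is calibrated by $\omega_\xi$, so is a holomorphic curve with multiplicities \cite{King}; this is Li's \emph{admissibility}.

Given locally integral $n$-cycles $L_i$ in $(X,g_\epsilon)$, where $\epsilon=\epsilon_i\to0$, we write
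\[
\mu_i=\epsilon^{1-n}\pi_*\norm{L_i},\qquad S_i=\pi(\spt L_i).
\]
By a finite covering argument, the \emph{uniform linear mass bound} of \cite[Definition 1.1]{Li} means that $\sup_i\mu_i(K)<\infty$ for each compact $K\subset B$. We say the $L_i$ are \emph{asymptotically calibrated} if the value of $w\Phi_\epsilon$ on the oriented unit tangent planes of $L_i$ tends to $1$, uniformly (off null sets) over compact subsets of $B$. For special Lagrangian and associative cycles this value is exactly $1$.

\begin{thm}\label{thm:main}
Let $L_i$ be special Lagrangian (resp.\ associative) cycles, or more generally asymptotically calibrated cycles, obeying the uniform linear mass bound. Then there are a subsequence and a $\Lambda$-weighted gradient cycle $T$ with the following properties.
\begin{enumerate}
\item $\mu_i\to\mu_T$ weakly.
\item $L_i(\alpha)\to\langle T,[\alpha]\rangle$ for every compactly supported, relatively closed $n$-form $\alpha$.
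\item $S_i\to\Gamma=\spt\mu_T$ in Hausdorff distance on each open $U\Subset B$. That is, for any $\rho>0$ and all large $i$, the set $S_i\cap U$ lies within distance $\rho$ of $\Gamma$, and $\Gamma\cap U$ lies within distance $\rho$ of $S_i$.
\end{enumerate}
\end{thm}

\begin{rmk}($C^0$-perturbation)
If $\phi'_\epsilon$ are $G_2$-structures with $|\phi'_\epsilon-\phi_\epsilon|_{g_\epsilon}\to0$ locally uniformly, their associative cycles are asymptotically calibrated. So no rate of convergence is needed, whereas \cite[Remarks 8, 9]{Li} asks for $O(1/|\log\epsilon|)$.
\end{rmk}

The proof in \cite{Li} rests on a monotonicity formula over macroscopic balls of $B$, derived in each geometry from a primitive of $\Phi_\epsilon$ with a sharp pointwise bound. Preiss's theorem then gives rectifiability, and a Stokes computation between well chosen slices identifies the direction and density of the limit. We replace these steps by two soft observations.
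\begin{itemize}
\item Since $\Phi_\epsilon$ is exact, $L_i$ has no compact piece. So $S_i$ crosses every small sphere centred on it, and counting $\epsilon$-balls shows that the limiting support has locally finite length.
\item A term of $\Phi_\epsilon$ with $j$ base factors turns $L_i$ into a $j$-cycle on $B$. A set of finite length carries no $j$-cycle of finite mass when $j\geq2$, and only rectifiable ones when $j=1$. So only the leading term $\Psi$ survives, and it expresses the limiting measure exactly in terms of $T$.
\end{itemize}
We keep two ideas from Li's proof: defining $T$ by pairing with fibre cohomology \cite[\S3.1]{Li}, and slicing a thin cylinder around a tangent line \cite[\S3.2]{Li}. The inequality \eqref{eq:cal} is in \cite[\S4.1]{Li}; for calibrations of lattice-valued currents see also \cite{MM}. Lower density bounds by the isoperimetric inequality are classical, and counting disjoint balls is the familiar way to bound the diameter of a holomorphic curve by its area. No result of \cite{Li} is assumed. The geometric measure theory we need is in Simon's textbook \cite{Simon}.

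\medskip
\textbf{Organization.} Section \ref{sec:lower} proves the mass lower bound and the convergence of supports. Section \ref{sec:limit} constructs $T$ and completes the proof of Theorem \ref{thm:main}.

\section{Mass lower bound}\label{sec:lower}

From now on the $L_i$ are as in Theorem \ref{thm:main}. Balls $B(p,r)$ are Euclidean. Constants $c,C>0$ may depend on a compact subset of $B$ and on fixed forms, but not on $i$ or $r$.

Choose a trivialization $X=F\times B$, and let $G_\epsilon=\epsilon^2h_x+g$. The horizontal lift of a unit vector differs from its product lift by a vertical vector of length $O(\epsilon)$. So $g_\epsilon=(1+O(\epsilon))G_\epsilon$ over compact sets. Replacing $g_\epsilon$ by $G_\epsilon$ therefore affects neither asymptotic calibration, nor the mass bound, nor the conclusions, and we make this replacement.

If every term of a fixed $n$-form $\alpha$ has at least $j$ factors $dx_a$, then
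\begin{equation}\label{eq:scale}
|\alpha|_{G_\epsilon}\leq C\epsilon^{j-n}.
\end{equation}
In both geometries we have a finite expansion
\begin{equation}\label{eq:expand}
\epsilon^{1-n}\Phi_\epsilon=\Psi+\sum_{j\geq2}\epsilon^{1-j}\Psi_j,
\end{equation}
where $\Psi_j$ is a sum of products $\eta\wedge\beta$ of a closed $(n-j)$-form $\eta$ on $F$ and a $j$-form $\beta$ on $B$. In particular $|\Phi_\epsilon|_{G_\epsilon}\leq C$. The form $\Phi_\epsilon$ is \emph{exact}, because it is closed, it vanishes on the fibres, and $B$ is contractible. Finally, asymptotic calibration gives
\begin{equation}\label{eq:coercive}
\norm{L_i}(A)\leq C\,(L_i\res A)(\Phi_\epsilon)
\end{equation}
for all large $i$ and all Borel sets $A$ lying over a given compact set.

\begin{prop}\label{prop:lower}
(Mass lower bound) For each compact $K\subset B$ there are $c,r_0>0$ such that, for all large $i$,
\[
\mu_i(B(p,r))\geq cr\qquad\text{whenever }p\in K\cap S_i,\quad\epsilon\leq r\leq r_0.
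\]
\end{prop}

\begin{proof}
Choose $r_0$ so that the closed $3r_0$-neighbourhood of $K$ lies in $B$. All constants refer to this neighbourhood.

We start at scale $\epsilon$. Let $z\in\spt L_i$ lie over a point $q$ within distance $r_0$ of $K$. Take normal coordinates $y$ on $F$ centred at $z$, for a fixed metric of injectivity radius greater than $1$. For $s\leq\epsilon$ let $D_s$ be the ball of radius $s$ in the coordinates $(\epsilon y,x-q)$. On $D_\epsilon$ the metric $G_\epsilon$ is uniformly equivalent to the Euclidean metric of these coordinates. Let $m(s)>0$ be the Euclidean mass of $L_i\res D_s$.

For a.e.\ $s$, the slice $\partial(L_i\res D_s)$ is an integral $(n-1)$-cycle of mass at most $m'(s)$ \cite[\S28]{Simon}. By the isoperimetric inequality \cite[Theorem 30.1]{Simon} it bounds an integral current $Q$ of mass at most $Cm'(s)^{n/(n-1)}$, which we retract into $\overline{D_s}$. By \eqref{eq:coercive} and exactness,
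\[
m(s)\leq C\,(L_i\res D_s)(\Phi_\epsilon)=C\,Q(\Phi_\epsilon)\leq Cm'(s)^{n/(n-1)}.
\]
Thus the nondecreasing function $m^{1/n}$ has derivative at least $c$ a.e. So $m(\epsilon)\geq c\epsilon^n$, and
\begin{equation}\label{eq:small}
\mu_i(B(q,\epsilon))\geq c\epsilon.
\end{equation}

Next, $S_i$ meets the sphere $\partial B(p,s)$ for every $0<s\leq r_0$. Otherwise $L_i\res\pi^{-1}B(p,s)$ would be a nonzero cycle with compact support. It would vanish on the exact form $\Phi_\epsilon$, contradicting \eqref{eq:coercive}.

We can therefore pick $q_l\in S_i$ with $|q_l-p|=2l\epsilon$, for each integer $l\geq0$ with $(2l+1)\epsilon\leq r$. The balls $B(q_l,\epsilon)$ are disjoint and lie in $B(p,r)$, and there are at least $r/(3\epsilon)$ of them. Summing \eqref{eq:small} over these balls proves the claim.
\end{proof}

By the mass bound, we may pass to a subsequence along which $\mu_i$ converges weakly to a Radon measure $\mu$. Put $\Gamma=\spt\mu$.

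\begin{cor}\label{cor:support}
(Limiting support) The sets $S_i$ converge to $\Gamma$ in the sense of Theorem \ref{thm:main}(3). On each compact subset of $B$,
\begin{equation}\label{eq:density}
\mu(B(p,r))\geq cr\quad(p\in\Gamma,\ r\text{ small}),\qquad \Hm^1\res\Gamma\leq C\mu.
\end{equation}
In particular $\Gamma$ has locally finite length.
\end{cor}

\begin{proof}
Suppose $p_i\in S_i$ converge to $p\in B$ along a subsequence. Applying Proposition \ref{prop:lower} to $B(p_i,r/2)$ gives $\mu(B(p,r))\geq cr/2$ for small $r$, so $p\in\Gamma$. Conversely, any neighbourhood of a point of $\Gamma$ has positive $\mu_i$-measure for large $i$, and so meets $S_i$. These two facts give the first bound in \eqref{eq:density} and, as $\overline U$ is compact, the Hausdorff convergence. The second bound follows from the first by the Vitali covering lemma \cite[Theorem 3.2]{Simon}.
\end{proof}

\section{Limiting gradient cycle}\label{sec:limit}

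\subsection{Limiting current and mass formula}

We use the classical rectifiability theorem for normal currents \cite[Theorem 32.1]{Simon}:
\begin{quote}
\emph{Let $R$ be a $j$-current in an open subset of $\R^n$ such that $R$ and $\partial R$ have locally finite mass, and the upper $j$-density of $\norm R$ is positive $\norm R$-a.e. Then $R$ is given by integration over an oriented, countably $j$-rectifiable set, with a locally $\Hm^j$-integrable real multiplicity.}
\end{quote}
The density hypothesis holds whenever $\spt R$ has locally finite $\Hm^j$-measure, since a set of finite $\Hm^j$-measure on which the upper density vanishes is $\norm R$-null \cite[Theorem 3.2]{Simon}.

For $1\leq j\leq n$ and a closed $(n-j)$-form $\eta$ on $F$, define $j$-currents on $B$ by
\[
R_i^\eta(\beta)=\epsilon^{1-j}L_i(\eta\wedge\beta),\qquad\beta\in\Omega_c^j(B).
\]

\begin{lem}\label{lem:cycles}
If $j=1$, a subsequence of $R_i^\eta$ converges to a rectifiable cycle with real multiplicity, supported in $\Gamma$. If $j\geq2$, then $R_i^\eta\to0$.
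\end{lem}

\begin{proof}
We have $\partial R_i^\eta=0$ because $\partial L_i=0$ and $d\eta=0$. By \eqref{eq:scale}, $|R_i^\eta(\beta)|\leq C\int|\beta|\,d\mu_i$. So every subsequence has a further subsequence converging to a cycle $R$ with $\norm R\leq C\mu$ locally. Its support lies in $\Gamma$, which has locally finite length, so $R$ is rectifiable by the quoted theorem. If $j\geq2$, then $\Hm^j(\Gamma)=0$ forces $R=0$.
\end{proof}

Fix a metric on $F$ and a basis $\eta_1,\dots,\eta_N$ of its harmonic $(n-1)$-forms. Define $1$-currents $T_i$ with values in $H_{n-1}(F,\R)$ by
\[
\langle[\eta_b],T_i(\beta)\rangle=L_i(\eta_b\wedge\beta).
\]
Apply Lemma \ref{lem:cycles} to each $\eta_b$, and let $\Gamma'\subset\Gamma$ be the union of the $N$ resulting rectifiable sets, with a measurable unit tangent $\xi$. Along a subsequence, which we now fix, $T_i\to T$, where
\[
\partial T=0,\qquad T(\beta)=\int_{\Gamma'}\beta(\xi)\,\delta\,d\Hm^1,
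\]
and $\delta:\Gamma'\to H_{n-1}(F,\R)$ is locally integrable.

\begin{lem}\label{lem:test}
If $\alpha=\sum\alpha_a\wedge dx_a$ is relatively closed and compactly supported, then $L_i(\alpha)\to\langle T,[\alpha]\rangle$.
\end{lem}

\begin{proof}
Hodge theory on $F$ writes the restriction of $\alpha_a$ to the fibre over $x$ as $\sum_bc_{ab}(x)\eta_b+d_F\gamma_a(x)$. Here $c_{ab}$ and $\gamma_a$ are obtained from this restriction by fixed linear operators (harmonic projection, and $d^*$ of the Green operator), so they are smooth and compactly supported. Hence
\[
\alpha=\sum c_{ab}\,\eta_b\wedge dx_a+d\Big(\sum\gamma_a\wedge dx_a\Big)+\alpha',
\]
where every term of $\alpha'$ has at least two base factors. Now evaluate $L_i$. The first summand converges to $\langle T,[\alpha]\rangle$, the second gives zero, and the third gives $O(\epsilon)$ by \eqref{eq:scale} and the mass bound.
\end{proof}

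\begin{prop}\label{prop:mass}
(Mass formula) We have $\Hm^1(\Gamma\setminus\Gamma')=0$ and
\[
\mu=\theta\,\Hm^1\res\Gamma,\qquad\theta(p)=g\big(V_p(\delta(p)),\xi(p)\big).
\]
Moreover $\delta\neq0$ a.e.\ on $\Gamma$, and $\spt T=\Gamma$.
\end{prop}

\begin{proof}
For $f\in C_c^\infty(B)$, asymptotic calibration, the mass bound and \eqref{eq:expand} give
\[
\int f\,d\mu_i=\epsilon^{1-n}L_i(fw\Phi_\epsilon)+o(1)
=L_i(fw\Psi)+\sum_{j\geq2}\epsilon^{1-j}L_i(fw\Psi_j)+o(1).
\]
The terms with $j\geq2$ are sums of expressions $R_i^\eta(fw\beta)$, which tend to zero by Lemma \ref{lem:cycles}. By Lemma \ref{lem:test} the first term tends to $\int_{\Gamma'}f\theta\,d\Hm^1$. Thus $\mu=\theta\,\Hm^1\res\Gamma'$. Since $\Hm^1\res\Gamma\leq C\mu$ locally, $\Gamma\setminus\Gamma'$ is null and $\theta>0$ a.e. So $\delta\neq0$ a.e., the measures $\norm T$ and $\mu$ have the same null sets, and $\spt T=\Gamma$.
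\end{proof}

\subsection{Local structure of the weight}

It remains to show that $\delta$ is integral, and that the mass pays for an integral cycle in this class. One slicing argument gives both.

\begin{prop}\label{prop:slice}
(Integrality and semicontinuity) For $\Hm^1$-a.e.\ $p\in\Gamma$, we have $\delta(p)\in\Lambda$ and $|\delta(p)|_p\leq\theta(p)$.
\end{prop}

\begin{proof}
At a.e.\ $p$, the rectifiable set $\Gamma$ has approximate tangent line $\R\xi(p)$, and $p$ is a Lebesgue point of $\theta$ and of $\delta\otimes\xi$. Take affine coordinates $(t,x')\in\R\times\R^{n-1}$ centred at such a point, orthonormal for $g(p)$, with $\xi(p)=\partial_t$. For $\chi\in C_c^\infty(\R^n)$ put $\chi_r(x)=r^{-1}\chi(x/r)$. Then, as $r\to0$,
\begin{equation}\label{eq:blowup}
\int\chi_r\,d\mu\to\theta(p)\int\chi(t,0)\,dt,\qquad
T(\chi_r\,dt)\to\delta(p)\int\chi(t,0)\,dt.
\end{equation}
In particular $\mu\{|t|\leq2r,\ r/2\leq|x'|\leq3r\}=o(r)$. By the lower bound in \eqref{eq:density}, for all small $r$ the set $\Gamma$ must then avoid the shell
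\[
A_r=\{|t|\leq r,\ r\leq|x'|\leq2r\}.
\]
Fix such an $r$. By Corollary \ref{cor:support}, $S_i$ also avoids $A_r$ for large $i$.

Let $L_i'$ be the part of $L_i$ over the cylinder $W=\{|t|<r,\ |x'|<r\}$. Its boundary lies over the two ends $|t|=r$. So for a.e.\ $s\in(-r,r)$, its slice $Z_s$ at $t=s$ is a compactly supported integral $(n-1)$-cycle. Any two of these slices differ by the boundary of the part of $L_i'$ between them. Hence their projections to $F$ all represent one class $\delta_i\in\Lambda$. We orient the slices so that $L_i'(\eta\wedge f(t)dt)=\int f(s)Z_s(\eta)\,ds$.

Now choose $\chi=a(t)b(x')$, where $a\geq0$ is supported in $(-1,1)$ with $\int a=1$, and $b$ is supported in $\{|x'|<2\}$ and equals $1$ for $|x'|\leq1$. On $S_i$, the function $\chi_r$ equals $r^{-1}a(t/r)$ inside $W$ and zero outside. Therefore
\[
T_i(\chi_r\,dt)=\delta_i.
\]
Over $W$, both the function $t$ and the projection to $(F,\epsilon^2h_p)$ have differential of norm at most $1+Cr$. The projection gives $\epsilon^{n-1}|\delta_i|_p\leq(1+Cr)\Mass(Z_s)$. Averaging in $s$ and using the coarea inequality for $t$, we get
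\[
|\delta_i|_p\leq(1+Cr)\,\epsilon^{1-n}\int r^{-1}a(s/r)\Mass(Z_s)\,ds\leq(1+C'r)\int\chi_r\,d\mu_i.
\]
In other words, the pair $\big(T_i(\chi_r\,dt),\,(1+C'r)\int\chi_r\,d\mu_i\big)$ belongs to
\[
E=\{(\sigma,m)\in\Lambda\times\R:\ |\sigma|_p\leq m\}.
\]
Since $\Lambda$ is discrete, $E$ is closed in $H_{n-1}(F,\R)\times\R$. Letting $i\to\infty$ and then $r\to0$, we conclude from \eqref{eq:blowup} that $(\delta(p),\theta(p))\in E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:mass} and \ref{prop:slice}, $T$ is a closed $\Lambda$-valued rectifiable current with support $\Gamma$. The same propositions and \eqref{eq:cal} give, at a.e.\ $p\in\Gamma$,
\[
\theta=g(V_p(\delta),\xi)\leq|V_p(\delta)|\leq|\delta|_p\leq\theta.
\]
So equality holds throughout. Hence $V_p(\delta)=|\delta|_p\,\xi$, and $T$ is a $\Lambda$-weighted gradient cycle. Also $\theta=|\delta|_p$, so $\mu=\mu_T$, which is item 1. Item 2 is Lemma \ref{lem:test}, and item 3 is Corollary \ref{cor:support}.
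\end{proof}

\begin{rmk}
Li's monotonicity formula also yields the upper bound $\mu_i(B(p,r))\leq Cr$ for all $\epsilon\leq r\leq r_0$ \cite[Corollary 2.3]{Li}. That bound is not part of the theorem, and we neither use nor reprove it. The regularity theory of gradient cycles and the open questions in \cite[\S4]{Li} are separate matters, which we do not address.
\end{rmk}

\end{document}
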